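\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ben}{\mathbb N}
\newcommand{\beq}{\mathbb Q}
\newcommand{\bez}{\mathbb Z}
\newcommand{\bec}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\nhat}[1]{\{1,2,\ldots,#1\}}
\newcommand{\ohat}[1]{\{0,1,\ldots,#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Partition regularity of matrices with a fixed number of colours is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Keywords:} matrix, partition regular, degree of regularity, Rado number,
undecidability, tiling\hfill\break
2020 MSC: 05D10, 03D35}}

\begin{abstract}
A finite rational matrix $A$ is called {\it $r$-regular\/} if every $r$-colouring of the positive
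integers admits a monochromatic solution of $A\vec x=\vec 0$. In 1933 Rado gave a finite test
for whether a matrix is $r$-regular for all $r$, and another for whether a single equation is
$2$-regular. Is there a test for whether a matrix is $r$-regular for a given $r$?

We show that there is none, for any $r\geq 2$. In particular, no algorithm decides whether a finite
system of homogeneous linear equations has a monochromatic solution in every $2$-colouring, and
Rado's degree of regularity is not computable. This remains true when the numbers of equations and
unknowns are fixed, and even for the matrices $A+zB$, where $A$ and $B$ are fixed and the integer
$z$ is the only input.

We also show that Rado numbers have no computable upper bound, that some matrix which is not
$2$-regular has a monochromatic solution in every computable $2$-colouring, and that the $r$-colour
versions of image and doubly image partition regularity are undecidable.
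\end{abstract}

\section{Introduction}

We write $\ben$ for the set of positive integers, $\omega$ for $\ben\cup\{0\}$, and $\bez_r$ for the
integers modulo $r$. An {\it $r$-colouring\/} of a set is a function from that set to $\bez_r$. A set
or a vector is {\it monochromatic\/} if all its members or entries have one colour. As usual, the
entries of a vector are not required to be distinct. All matrices are finite.

\begin{definition}\label{defreg} Let $r,v\in\ben$ and let $A$ be a rational matrix with $v$ columns.
Then $A$ is {\it $r$-regular\/} if for every $r$-colouring of $\ben$ there is a monochromatic
$\vec x\in\ben^v$ with $A\vec x=\vec 0$. It is {\it kernel partition regular\/} (KPR) if it is
$r$-regular for every $r$. If $A$ is $1$-regular but not KPR, its {\it degree of regularity\/} is the
largest $r$ for which it is $r$-regular.
\end{definition}

These notions are due to Rado \cite{R}, who proved the following two criteria.

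\begin{theorem}[Rado]\label{Rado}\
\begin{itemize}
\item[(1)] A rational matrix is KPR if and only if its columns can be partitioned into nonempty sets
$I_1,I_2,\ldots,I_m$ so that the columns in $I_1$ sum to $\vec 0$ and, for each $t>1$, the sum of the
columns in $I_t$ lies in the span of the columns in $I_1\cup\ldots\cup I_{t-1}$.
\item[(2)] A rational matrix with one row and at least three entries, none of them zero, is $2$-regular
if and only if its entries do not all have the same sign.
\end{itemize}
\end{theorem}

For example, the equations $x+2y=4z$ and $x+y=3z$ are both $2$-regular and neither is KPR. The first
is not $3$-regular, as one sees by colouring each number by the exponent of $2$ in it, modulo $3$. The
second is $3$-regular (see \cite{CDW}), but colouring by the last nonzero digit in base $5$ shows that
it is not $4$-regular.

The condition in Theorem \ref{Rado}(1), the {\it columns condition\/}, can be checked mechanically, and
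it has been the model for later work. Hindman and Leader \cite{HL} found computable characterisations
of image partition regular matrices, and Davenport, Hindman, Leader and Strauss \cite{DHLS} did the same
for doubly image partition regular and multiply kernel partition regular matrices. The proofs of
necessity in all these results use colourings by digits in a large base, so the number of colours
depends on the matrix.

Much less is known when the number of colours is fixed. Fox and Kleitman \cite{FK} proved that a
$24$-regular equation in three variables is KPR. Alexeev and Tsimerman \cite{AT} proved Rado's
conjecture that every positive integer is the degree of regularity of some equation (see also \cite{G}).
Chang, De Loera and Wesley \cite{CDW} determined the degree of regularity of many small equations with
the help of SAT solvers, and they point out that no characterisation is known for $r\geq 3$, even for one
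equation. By compactness, if $A$ is $r$-regular then there is some $n$ such that every $r$-colouring of
$\nhat{n}$ already has a monochromatic solution. The least such $n$ is the {\it Rado number\/} $R_r(A)$.
So $r$-regularity, when it holds, can be confirmed by a finite search. The question is whether its
failure can also be recognised. Is there a Rado's Theorem for $r$ colours?

Our main result is that there is not, even for $r=2$. Recall that a set is {\it computably
enumerable\/} if some algorithm lists its members, and that there are computably enumerable subsets of
$\ben$ for which membership is undecidable.

\begin{theorem}\label{main} Let $r\geq 2$ and let $K\subseteq\ben$ be computably enumerable. There exist
$v,q\in\ben$ and $v\times v$ integer matrices $A$ and $B$ such that, for every $e\in\ben$,
$$A+q^{2^e}B\ \hbox{ is $r$-regular if and only if }\ e\in K\,.$$
All of these matrices are $(r-1)$-regular, and none of them is KPR.
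\end{theorem}

The closest earlier result that we know is that of Farhangi, Jackson and Mance \cite{FJM}. They reduce
Hilbert's tenth problem over $\beq$ to the partition regularity of {\it polynomial\/} equations, and they
also treat a fixed number of colours. (A negative solution of Hilbert's tenth problem over $\beq$ has
since been given in the preprint \cite{O}.) There the undecidability comes from the question of whether an
equation has any solution at all. For linear systems that question is easy, and the undecidability has to
come from the colourings. We obtain it from the following problem.

\begin{definition}\label{defpat} A {\it pattern\/} in $\omega^d$ is a finite nonempty subset of $\omega^d$.
A finite nonempty family $\cF$ of patterns is {\it $r$-unavoidable\/} if for every $r$-colouring of
$\bez^d$ there exist $F\in\cF$ and $w\in\bez^d$ such that $w+F$ is monochromatic.
\end{definition}

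In view of Berger's theorem on tilings of the plane \cite{Be}, and of Burr's results on colourings of
doubly periodic graphs \cite{Bu}, it is no surprise that $r$-unavoidability is undecidable. If we read
points of $\omega^d$ as lists of exponents, then the translates of one pattern become the multiples of one
vector. So a family of patterns gives a finite {\it union\/} of lines, whereas the solutions of
$A\vec x=\vec 0$ form a {\it subspace\/}. A subspace containing the lines contains all their linear
combinations, and these must be made non-monochromatic without the use of a single extra colour.

Section 2 shows how to do this: from $r$ and $\cF$ we compute one matrix which is $r$-regular if and only
if $\cF$ is $r$-unavoidable. (The equations of \cite{AT} are also designed to contain several prescribed
two-point patterns. For translational tilings, a step which replaces several constraints by one appears,
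with a different proof, in the work of Greenfeld and Tao \cite{GT}.) In Section 3 we express tiling
problems by patterns and prove Theorem \ref{main}. Section 4 contains consequences, among them the
undecidability of the $r$-colour versions of the properties studied in \cite{HL} and \cite{DHLS}.

We shall make two uses of the following consequence of a classical character sum estimate, which goes back
to Vinogradov.

\begin{lemma}\label{lemchar} Let $p$ be a prime, let $m\in\ben$, and let $\chi$ be a homomorphism from the
multiplicative group $\bez_p\setminus\{0\}$ onto the additive group $\bez_m$. Let $X,Y\subseteq\bez_p$ with
$|X|,|Y|\geq m\sqrt p$. Then for each $a\in\bez_m$ there exist $x\in X$ and $y\in Y$ such that $x+y\neq 0$ and
$\chi(x+y)=a$.
\end{lemma}

\begin{proof} Let $\zeta=\exp(2\pi i/m)$ and $Q=|X|\,|Y|$. For $j\in\bez_m$ put $\kappa_j(z)=\zeta^{j\chi(z)}$ for
$z\neq0$ and $\kappa_j(0)=0$, and let $S_j=\sum_{x\in X}\sum_{y\in Y}\kappa_j(x+y)$. The number of pairs of the
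required kind is $\frac1m\sum_j\zeta^{-ja}S_j$. We have $S_0\geq Q-\min\{|X|,|Y|\}>Q-\sqrt{pQ}$.

Let $j\neq0$. The sum $\sum_{x\in\bez_p}\kappa_j(x+y)\overline{\kappa_j(x+y')}$ is $p-1$ if $y=y'$. Otherwise it is
$-1$, since $(x+y)/(x+y')$ takes each value other than $1$ exactly once. Hence
$\sum_{x\in\bez_p}\big|\sum_{y\in Y}\kappa_j(x+y)\big|^2\leq p|Y|$, and $|S_j|\leq\sqrt{pQ}$ by the
Cauchy--Schwarz inequality. So the number of pairs exceeds $\frac1m(Q-m\sqrt{pQ})\geq0$.
\end{proof}

\section{Merging finitely many patterns into one matrix}

Throughout this section $r\geq2$ and $d\geq 2$ are fixed. We first make some choices which depend only on
$r$ and $d$. They are possible by Dirichlet's Theorem and the Chinese Remainder Theorem, and can be found by
search.

Pick a prime $m>\max\{d,r^4\}$ with $m\equiv1\pmod r$, and distinct primes $p_1,p_2,\ldots,p_d$ with
$p_s\equiv1\pmod m$ and $p_s\geq16r^2m^4$. Let $P=p_1p_2\cdots p_d$. For each $s\in\nhat d$ pick a
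homomorphism $\chi_s$ from $\bez_{p_s}\setminus\{0\}$ onto $\bez_m$, and pick $g_s\in\ben$ with
$$g_s\equiv p_s\pmod{p_s^2}\qquad\hbox{and}\qquad g_s\equiv1\pmod{P/p_s}\,.$$
For $f\in\omega^d$ write $g^f=\prod_{s=1}^dg_s^{f_s}$. Let
$$U=\big\{u\in\nhat P:\gcd(u,P)=1\hbox{ and }\chi_1(u)=\chi_2(u)=\ldots=\chi_d(u)\big\}\,,$$
and for $u\in U$ let $\theta(u)\in\bez_m$ be the common value of the $\chi_s(u)$. An {\it $s$-line\/} is an
equivalence class of $U$ under congruence modulo $P/p_s$. The Chinese Remainder Theorem gives the following.
\begin{itemize}
\item[(U1)] Each member of $\bez_m$ equals $\theta(u)$ for exactly $|U|/m$ members $u$ of $U$.
\item[(U2)] Each nonzero residue class modulo $p_s$ contains exactly $|U|/(p_s-1)$ members of $U$.
\item[(U3)] Each $s$-line has exactly $(p_s-1)/m$ members, and these are distinct modulo $p_s$.
\end{itemize}
Call a subset of $U$ {\it large\/} if it has at least $|U|/r$ members. Since $|U|\geq m>r^4$, a large set has
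at least three members.

\begin{definition}\label{defM} A {\it thickening\/} of a pattern $F\subseteq\omega^d$ is a set of the form
$$T=\{g^fu:f\in F\hbox{ and }u\in W_f\}\,,$$
where each $W_f$ is a large subset of $U$. Given a finite nonempty family $\cF$ of patterns, in which we allow
repetitions, let $T_1,T_2,\ldots,T_n$ list all the thickenings of all its members. Then $M(\cF)$ is the matrix with
$n$ columns whose rows are all the members of $T_1\times T_2\times\ldots\times T_n$, and $A(\cF)$ is any rational matrix
whose kernel is the column space of $M(\cF)$.
\end{definition}

Thus the solutions of $A(\cF)\vec x=\vec 0$ are the vectors $M(\cF)\vec t$ with $\vec t\in\beq^n$, and the set of
entries of $M(\cF)\vec t$ is the sumset
$$t_1T_1+t_2T_2+\ldots+t_nT_n\,.$$

The easier implication comes first. For an $r$-colouring $\varphi$ of $\ben$ and $w\in\omega^d$, let
$\widehat\varphi(w)$ be the first colour $c$, in the order $0,1,\ldots,r-1$, for which
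$\{u\in U:\varphi(g^wu)=c\}$ is large. There is such a colour by the pigeonhole principle.

\begin{lemma}\label{lemeasy} Let $\cF$ be a finite nonempty family of patterns in $\omega^d$.
\begin{itemize}
\item[(1)] Let $\varphi$ be an $r$-colouring of $\ben$. If $w+F$ is monochromatic for $\widehat\varphi$ for some
$w\in\omega^d$ and $F\in\cF$, then $A(\cF)\vec x=\vec 0$ has a solution which is monochromatic for $\varphi$.
\item[(2)] If $1\leq r'\leq r$ and $\cF$ is $r'$-unavoidable, then $A(\cF)$ is $r'$-regular.
\end{itemize}
\end{lemma}

\begin{proof} (1) Let $c$ be the colour of $w+F$. The sets $W_f=\{u\in U:\varphi(g^{w+f}u)=c\}$ for $f\in F$ are
large, so they define a thickening $T_j$ of $F$. Let $\vec x$ be $g^w$ times column $j$ of $M(\cF)$. The entries
of $\vec x$ are the members of $g^wT_j$, and these all have colour $c$.

(2) By compactness, the point $w$ in Definition \ref{defpat} can always be taken from one finite subset of
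$\bez^d$. Any translate of this set serves equally well, so we may take it to lie in $\omega^d$. If $\varphi$ uses at
most $r'$ colours then so does $\widehat\varphi$, and therefore (1) applies.
\end{proof}

Before proving the converse we describe the idea informally. Suppose that $\psi$ is an $r$-colouring of $\bez^d$
with no monochromatic translate of a member of $\cF$. We need an $r$-colouring of $\ben$ for which no sumset
$t_1T_1+\ldots+t_nT_n$ is monochromatic. There are three ingredients.
\begin{itemize}
\item[(1)] The position and the value of the last nonzero digit in base $p$. Such colourings go back to
\cite{R}, and are used in \cite{AT} and \cite{FK}. We use all the bases $p_1,\ldots,p_d$ together, so that the
positions form a point $\nu(x)$ of $\bez^d$.
\item[(2)] Lemma \ref{lemchar}, which says that a multiplicative character takes all its values on the sum of two
big sets.
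\item[(3)] A function $\xi$ of the $d$ last digits which does not change when a number is multiplied by a member
of $U$, but does change when two of its summands are multiplied separately. Together with the thickening, this is the
new ingredient.
\end{itemize}

We give $x$ the colour $\psi(\nu(x))+\xi(x)$ in $\bez_r$. Given $\vec t$, we ask for each base which of the
summands $t_jT_j$ is responsible for the last nonzero digit. It may be that one summand is responsible in all $d$
bases. Then the others are invisible, $\xi$ is constant, and $\nu$ runs through a translate of a pattern, on which
$\psi$ is not constant. Otherwise at least two summands affect the digits, either in different bases or through a
tie in one base. We then let the factors from $U$ in these two summands vary. This keeps $\nu$ fixed, provided we
steer clear of cancellation, and by (2) it makes $\xi$ take every value. In each case one of the two terms of the
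colour is constant and the other is not. That is why we can add them, and need no extra colours.
\medskip

We now give the details. For $x\in\beq\setminus\{0\}$ let $\nu_s(x)\in\bez$ be the exponent of $p_s$ in $x$, let
$\nu(x)=(\nu_1(x),\ldots,\nu_d(x))$, and let $\rho_s(x)\in\bez_{p_s}\setminus\{0\}$ be the residue of
$xp_s^{-\nu_s(x)}$. Let $\lambda_1=\ldots=\lambda_{d-1}=1$ and $\lambda_d=1-d$. Then $\sum_{s=1}^d\lambda_s=0$ and,
since $m>d$,
\begin{equation}\label{eqlambda}
\textstyle\sum_{s\in I}\lambda_s\not\equiv0\pmod m\quad\hbox{whenever }\emptyset\neq I\subsetneq\nhat d\,.
\end{equation}
Pick a homomorphism $\eta$ from $\bez_m\setminus\{0\}$ onto $\bez_r$, put $\eta(0)=0$, and define
$$\textstyle\Lambda(x)=\sum_{s=1}^d\lambda_s\chi_s(\rho_s(x))\in\bez_m\qquad\hbox{and}\qquad
\xi(x)=\eta(\Lambda(x))\in\bez_r\,.$$
Both $\nu$ and $\Lambda$ turn products into sums, and both vanish on $U$. Also $\nu(g^f)=f$ and $\rho_s(g^f)=1$
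for every $s$. So for $x\in\beq\setminus\{0\}$, $f\in\omega^d$ and $u\in U$ we have
\begin{equation}\label{eqinv}
\nu(xg^fu)=\nu(x)+f\qquad\hbox{and}\qquad\xi(xg^fu)=\xi(x)\,.
\end{equation}

We say that $f^*\in F$ is the {\it top\/} of a pattern $F$ if $f_s\leq f^*_s$ for all $f\in F$ and all $s$.
Not every pattern has a top, but Lemma \ref{lemtop} will remove this restriction.

\begin{lemma}\label{lemkey} Let $\cF$ be a finite nonempty family of patterns in $\omega^d$, each of which has a top.
Let $\vec t\in\beq^n\setminus\{\vec 0\}$. Then there is a set $S$ of nonzero entries of $M(\cF)\vec t$ such that
either
\begin{itemize}
\item[(a)] $\xi$ is constant on $S$, and $\nu(S)=w+F$ for some $w\in\bez^d$ and $F\in\cF$, or
\item[(b)] $\nu$ is constant on $S$, and $\xi(S)=\bez_r$.
\end{itemize}
\end{lemma}

\begin{proof} Let $J=\{j:t_j\neq0\}$, so that the set of entries of $M(\cF)\vec t$ is $\sum_{j\in J}t_jT_j$. For
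$j\in J$ write $T_j=\{g^fu:f\in F_j\hbox{ and }u\in W_{j,f}\}$, with $F_j\in\cF$ and each $W_{j,f}$ large. Let
$f(j)$ be the top of $F_j$, and put
$$z_j=t_jg^{f(j)}\qquad\hbox{and}\qquad W_j=W_{j,f(j)}\,.$$
For $s\in\nhat d$ let $\mu_s=\min\{\nu_s(z_j):j\in J\}$ and $J_s=\{j\in J:\nu_s(z_j)=\mu_s\}$. For
$\vec u\in\prod_{j\in J}W_j$ put
$$\textstyle x(\vec u)=\sum_{j\in J}z_ju_j\qquad\hbox{and}\qquad
L_s(\vec u)=\sum_{j\in J_s}\rho_s(z_j)u_j\in\bez_{p_s}\,.$$
Each $x(\vec u)$ is an entry of $M(\cF)\vec t$. Call $\vec u$ {\it good\/} if $L_s(\vec u)\neq0$ for every $s$. If
$\vec u$ is good, then $x(\vec u)\neq0$, and $\nu_s(x(\vec u))=\mu_s$ and $\rho_s(x(\vec u))=L_s(\vec u)$ for every
$s$. Thus for good $\vec u$,
\begin{equation}\label{eqgood}
\textstyle\nu(x(\vec u))=(\mu_1,\ldots,\mu_d)\qquad\hbox{and}\qquad
\Lambda(x(\vec u))=\sum_{s=1}^d\lambda_s\chi_s(L_s(\vec u))\,.
\end{equation}
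In particular, (b) holds if $\xi(x(\vec u))$ takes every value as $\vec u$ ranges over the good vectors.

\medskip
{\it Case 1: there is some $j$ such that $J_s=\{j\}$ for every $s$.} For $i\in J\setminus\{j\}$ fix $u_i\in W_i$. For
$f\in F_j$ pick $u_f\in W_{j,f}$, and consider the entry
$$\textstyle x_f=t_jg^fu_f+\sum_{i\in J\setminus\{j\}}z_iu_i\,.$$
Since $f(j)$ is the top of $F_j$, we have $\nu_s(t_jg^fu_f)\leq\nu_s(z_j)<\nu_s(z_iu_i)$ for every $s$ and every
$i\in J\setminus\{j\}$. So $x_f\neq0$, and each $\nu_s$ and each $\rho_s$ takes the same value at $x_f$ as at
$t_jg^fu_f$. By (\ref{eqinv}), $\nu(x_f)=\nu(t_j)+f$ and $\xi(x_f)=\xi(t_j)$. Hence (a) holds with
$S=\{x_f:f\in F_j\}$.

\medskip
{\it Case 2: every $J_s$ is a singleton $\{j(s)\}$, but the $j(s)$ are not all equal.} Now every $\vec u$ is good, and
$\chi_s(L_s(\vec u))=\chi_s(\rho_s(z_{j(s)}))+\theta(u_{j(s)})$. Let $i$ and $j$ be two distinct values of $j(s)$,
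and fix all the coordinates of $\vec u$ except $u_i$ and $u_j$. By (\ref{eqgood}),
$$\Lambda(x(\vec u))=\gamma+a_i\theta(u_i)+a_j\theta(u_j)\,,$$
where $\gamma\in\bez_m$ is a constant, $a_i=\sum_{s:j(s)=i}\lambda_s$ and $a_j=\sum_{s:j(s)=j}\lambda_s$. By
(\ref{eqlambda}), $a_i$ and $a_j$ are nonzero in the field $\bez_m$. So by (U1) each of the sets
$X=\gamma+a_i\theta(W_i)$ and $Y=a_j\theta(W_j)$ has at least $m/r\geq r\sqrt m$ members. Lemma \ref{lemchar},
applied to the prime $m$ and the homomorphism $\eta$, shows that $\xi(x(\vec u))$ takes every value in $\bez_r$.
Hence (b) holds.

\medskip
{\it Case 3: some $J_s$ has at least two members.} Fix such an $s$. For $j\in J$ let $W_j'$ be the set of those
$u\in W_j$ whose $s$-line contains at least $(p_s-1)/(2rm)$ members of $W_j$. By (U3), the set $W_j\setminus W_j'$
occupies at most a proportion $1/(2r)$ of each $s$-line. Therefore $|W_j'|\geq|U|/(2r)$.

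Choose the $u_j\in W_j'$ independently and uniformly at random. Let $s'\in\nhat d$ and take any $j\in J_{s'}$. Once
the other coordinates are given, $L_{s'}(\vec u)$ vanishes only when $u_j$ lies in one particular residue class modulo
$p_{s'}$. By (U2), the probability that $L_{s'}(\vec u)=0$ is therefore at most $2r/(p_{s'}-1)$, which is less than $1/d$.
So there is a good $\vec u^{\,0}\in\prod_{j\in J}W_j'$.

Now let $i$ and $j$ be distinct members of $J_s$. Let $u_i$ range over the members of $W_i$ on the $s$-line of
$u_i^0$, let $u_j$ range over the members of $W_j$ on the $s$-line of $u_j^0$, and keep the other coordinates of
$\vec u$ as they are in $\vec u^{\,0}$. For $s'\neq s$ we have $L_{s'}(\vec u)=L_{s'}(\vec u^{\,0})\neq0$, while
$$L_s(\vec u)=\gamma+\rho_s(z_i)u_i+\rho_s(z_j)u_j$$
for a constant $\gamma\in\bez_{p_s}$. By (U3), the number of residues modulo $p_s$ taken by each of $u_i$ and $u_j$ is
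at least
$$\frac{p_s-1}{2rm}\geq\frac{p_s}{4rm}\geq m\sqrt{p_s}\,.$$
So by Lemma \ref{lemchar} we can arrange that $L_s(\vec u)\neq0$, which makes $\vec u$ good, and that
$\chi_s(L_s(\vec u))$ is any prescribed member of $\bez_m$. Since $\lambda_s\neq0$ in $\bez_m$, it follows from
(\ref{eqgood}) that $\Lambda(x(\vec u))$ takes every value in $\bez_m$. Hence $\xi(x(\vec u))$ takes every value in
$\bez_r$, and (b) holds.
\end{proof}

\begin{theorem}\label{thmmerge} Let $\cF$ be a finite nonempty family of patterns in $\omega^d$, each of which has a
top. Then $A(\cF)$ is $r$-regular if and only if $\cF$ is $r$-unavoidable. In neither case is $A(\cF)$ KPR.
\end{theorem}

\begin{proof} If $\cF$ is $r$-unavoidable, apply Lemma \ref{lemeasy}. If not, let $\psi$ be an $r$-colouring of $\bez^d$
with no monochromatic translate of a member of $\cF$, and define an $r$-colouring of $\beq\setminus\{0\}$ by
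$$\varphi(x)=\psi(\nu(x))+\xi(x)\,.$$
A nonzero solution of $A(\cF)\vec x=\vec 0$ has the form $M(\cF)\vec t$ with $\vec t\neq\vec 0$. Let $S$ be as in Lemma
\ref{lemkey}. Whichever of (a) and (b) holds, exactly one of $\psi\circ\nu$ and $\xi$ is constant on $S$. So $\vec x$ has
two nonzero entries of different colours, and $A(\cF)$ is not $r$-regular.

Each $T_j$ has at least three members, so every nonzero solution has at least three distinct entries. In particular no
nonzero solution has all its entries in $\{0,1\}$. Thus no nonempty set of columns of $A(\cF)$ sums to $\vec 0$, and
$A(\cF)$ is not KPR by Theorem \ref{Rado}.
\end{proof}

A linear change of coordinates gives every pattern a top. For an integer $b\geq2$ define
$\Phi_b:\bez^d\to\bez^d$ by
$$\textstyle\Phi_b(w)=w+b\,\ell(w)\,(1,1,\ldots,1)\,,\qquad\hbox{where }\ \ell(w)=\sum_{s=1}^db^{d-s}w_s\,.$$
This is a linear map, and all the entries of its matrix are positive.

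\begin{lemma}\label{lemtop} Let $\cF$ be a finite nonempty family of patterns contained in
$\omega\times\ohat{b-1}^{d-1}$, and let $\Phi_b\cF$ be the family of their images under $\Phi_b$. Then $\Phi_b$ is
injective, and each member of $\Phi_b\cF$ has a top. For every $r'\in\ben$, the family $\Phi_b\cF$ is $r'$-unavoidable if
and only if $\cF$ is.
\end{lemma}

\begin{proof} We have $\ell(\Phi_b(w))=\big(1+b\,\ell(1,\ldots,1)\big)\ell(w)$. So if $\Phi_b(w)=0$ then $\ell(w)=0$, and hence
$w=0$.

Let $f^*$ be the lexicographically greatest member of $F\in\cF$, and let $f$ be another member. Then
$\ell(f^*)-\ell(f)\geq1$, and $f^*_s-f_s>-b$ for every $s$. So all coordinates of $\Phi_b(f^*)-\Phi_b(f)$ are positive, and
$\Phi_b(f^*)$ is the top of $\Phi_b(F)$.

If a colouring $\psi$ has no monochromatic translate of a member of $\Phi_b\cF$, then $\psi\circ\Phi_b$ has none of a member
of $\cF$. Conversely, suppose that $\psi$ has none of a member of $\cF$. Pick a representative $a$ of each coset of
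$\Phi_b(\bez^d)$, and give $a+\Phi_b(w)$ the colour $\psi(w)$. Every translate of $\Phi_b(F)$ has the form
$a+\Phi_b(w+F)$, and so is not monochromatic.
\end{proof}

Thus for any finite nonempty family $\cF$ of patterns we can compute a matrix, namely $A(\Phi_b\cF)$ with $b$ large, which is
$r$-regular if and only if $\cF$ is $r$-unavoidable.

\section{Encoding tilings by patterns}

Let $\Sigma$ be a finite alphabet and let $k\in\ben$. A {\it block\/} is a function $\beta:D\to\Sigma$, where $D$ is a finite
nonempty subset of $\omega^k$. It {\it occurs\/} in a function $\sigma$ at the point $x_0\in\bez^k$ if
$\sigma(x_0+x)=\beta(x)$ for all $x\in D$. Given a finite set $\cB$ of blocks, a {\it tiling\/} for $\cB$ is a function
$\sigma:\bez^k\to\Sigma$ in which no member of $\cB$ occurs anywhere.

Let $r\geq 2$. We may always suppose that $\Sigma=\bez_r^h$ for some $h\in\ben$, by adding letters and forbidding them with
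one-point blocks. We write $\beta_i$ and $\sigma_i$ for the coordinates of $\beta$ and $\sigma$. Let $d=k+h+1$, and write points of
$\bez^d$ as $(x,y,z)$ with $x\in\bez^k$, $y\in\bez^h$ and $z\in\bez$. Let $\delta_1,\ldots,\delta_h$ be the unit vectors of
$\bez^h$, and for $a\in\bez_r$ let $[a]$ be its representative in $\ohat{r-1}$.

\begin{definition}\label{defFB} The family $\cF(\cB)$ consists of the patterns
$$E_a=\{(0,0,0),(0,0,a)\}\qquad\hbox{for }a\in\nhat{r-1}\,,$$
together with, for each block $\beta:D\to\Sigma$ in $\cB$ and each function $\alpha:D\to\bez_r$, the pattern
$$F_{\beta,\alpha}=\big\{\big(x,0,[\alpha(x)]\big):x\in D\big\}\cup
\big\{\big(x,\delta_i,[\alpha(x)-\beta_i(x)]\big):x\in D,\ 1\leq i\leq h\big\}\,.$$
\end{definition}

In this section we need part (2) of the next lemma only for $\Omega=\bez^d$. The general case is used in Corollary
\ref{corcomp}.

\begin{lemma}\label{lemcode} Let $\cB$ be a finite set of blocks.
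\begin{itemize}
\item[(1)] If there is a tiling for $\cB$, then $\cF(\cB)$ is not $r$-unavoidable.
\item[(2)] Let $\Omega\subseteq\bez^d$ satisfy $\Omega+\omega^d\subseteq\Omega$, and let $X=\{x\in\bez^k:(x,0,0)\in\Omega\}$.
Let $\psi$ be an $r$-colouring of $\Omega$ for which no set $w+F$ with $w\in\Omega$ and $F\in\cF(\cB)$ is monochromatic. Then
there is a function $\sigma:X\to\Sigma$, computable from $\psi$, in which no member of $\cB$ occurs at any point of $X$.
\end{itemize}
In particular, $\cF(\cB)$ is $r$-unavoidable if and only if there is no tiling for $\cB$.
\end{lemma}

\begin{proof} (1) Let $\sigma$ be a tiling, and define $\psi(x,y,z)=z+\sum_{i=1}^hy_i\sigma_i(x)\in\bez_r$. Clearly no translate of
any $E_a$ is monochromatic. Consider $w+F_{\beta,\alpha}$, where $w=(x_0,y_0,z_0)$. For $x\in D$ and $i\in\nhat h$,
$$\psi\big(w+(x,\delta_i,[\alpha(x)-\beta_i(x)])\big)-\psi\big(w+(x,0,[\alpha(x)])\big)=\sigma_i(x_0+x)-\beta_i(x)\,.$$
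Since $\beta$ does not occur in $\sigma$ at $x_0$, one of these differences is nonzero.

(2) Let $x\in X$ and $y\in\{0,\delta_1,\ldots,\delta_h\}$. The $r$ points $(x,y,z)$ with $0\leq z<r$ lie in $\Omega$, and any two
of them form a set $w+E_a$ with $w\in\Omega$. So they have distinct colours, and there is a unique $\tau(x,y)\in\bez_r$ such that
$(x,y,[\tau(x,y)])$ has colour $0$. Put
$$\sigma_i(x)=\tau(x,0)-\tau(x,\delta_i)\,.$$
Suppose that $\beta\in\cB$, with domain $D$, occurs in $\sigma$ at $x_0\in X$. For $x\in D$ let $\alpha(x)=\tau(x_0+x,0)$. Then
$\alpha(x)-\beta_i(x)=\tau(x_0+x,\delta_i)$, so every point of $(x_0,0,0)+F_{\beta,\alpha}$ has colour $0$. This is a
contradiction.
\end{proof}

Berger \cite{Be} proved that, for $k=2$, no algorithm decides whether there is a tiling for $\cB$. With Theorem \ref{thmmerge} and
Lemmas \ref{lemtop} and \ref{lemcode}, this already shows that $r$-regularity is undecidable. To fix the size of the matrix we use
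the following theorem of Durand, Romashchenko and Shen, which was also proved by Aubrun and Sablik \cite{AS}.

\begin{theorem}\label{thmDRS} Let $Y\subseteq\{0,1\}^{\bez}$ be the set of all sequences that contain no word from some given
computably enumerable set of finite words. Then there exist a finite alphabet $\Sigma$, a finite set $\cB$ of blocks with $k=2$, and a
map $\pi:\Sigma\to\{0,1\}$ with the following properties. For every tiling $\sigma$ for $\cB$, the value $\pi(\sigma(i,j))$ does not
depend on $j$, and the sequences $\big(\pi(\sigma(i,0))\big)_{i\in\bez}$ obtained from such tilings are exactly the members of $Y$.
\end{theorem}

\begin{proof} \cite[Theorem 1]{DRS}.\end{proof}

The input $e$ will be carried by the distance between the two points of a block. This distance affects the entries of $M(\cF)$ but
not its size.

\begin{proof}[Proof of Theorem \ref{main}] Let $Y$ be the set of sequences that contain none of the words
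$$0\,1^{l}\,0^{l'}\,1\ \hbox{ and }\ 1\,0^{l}\,1^{l'}\,0\quad(l,l'\in\ben,\ l\neq l')\,,\qquad\quad
0\,1^{2^e}\,0\quad(e\in K)\,,$$
where an exponent on a letter denotes repetition. Take $\Sigma$, $\cB$ and $\pi$ as in Theorem \ref{thmDRS}, with $\Sigma=\bez_r^h$.
For $N\in\ben$ let $\cB_N$ consist of $\cB$ together with all blocks $\beta$ with domain $\{(0,0),(N,0)\}$ such that
$\pi(\beta(0,0))=\pi(\beta(N,0))$. There is a tiling for $\cB_N$ if and only if some $y\in Y$ satisfies
\begin{equation}\label{eqanti}
y_{i+N}\neq y_i\quad\hbox{for all }i\in\bez\,.
\end{equation}

Let $N=2^e$. We claim that there is such a $y$ if and only if $e\notin K$. If $e\notin K$, take the periodic sequence that repeats the word
$0^N1^N$. Conversely, let $y\in Y$ satisfy (\ref{eqanti}). Then every maximal run of equal letters in $y$ is finite, and so by the
definition of $Y$ all these runs have the same length $l$. Now (\ref{eqanti}) says that $N$ is an odd multiple of $l$. Hence $l=2^e$, so
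$y$ contains the word $0\,1^{2^e}\,0$ and $e\notin K$.

Fix an integer $b\geq r$ which exceeds the second coordinate of every point in the domain of a member of $\cB$. For every $N$, the patterns of
$\cF(\cB_N)$ lie in $\omega\times\ohat{b-1}^{d-1}$. Let $\cF_N=\Phi_b\cF(\cB_N)$. By Theorem \ref{thmmerge} and Lemmas \ref{lemtop} and
\ref{lemcode}, the matrix $A(\cF_{2^e})$ is $r$-regular if and only if $e\in K$, and it is never KPR. The patterns $E_a$ alone form an
$(r-1)$-unavoidable family, by the pigeonhole principle. So by Lemmas \ref{lemtop} and \ref{lemeasy} each $A(\cF_N)$ is $(r-1)$-regular.

It remains to choose $A(\cF_N)$ of the form $A+q^NB$. Let $\varepsilon=(1,0,\ldots,0)\in\bez^d$ and $q=g^{\Phi_b(\varepsilon)}$. The patterns of
$\cF(\cB_N)$ can be indexed by a set which does not depend on $N$, in such a way that each is a disjoint union
$$F'\cup(F''+N\varepsilon)\,,$$
where $F'$ and $F''$ do not depend on $N$ and $F'\neq\emptyset$. (For the $E_a$ and the patterns coming from $\cB$, take $F''=\emptyset$.) A
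thickening of the image of such a pattern under $\Phi_b$ is specified by choosing a large set for each point of $F'$ and for each point of $F''$. Its
members are the distinct numbers $g^{\Phi_b(f)}u$ with $f\in F'$ and $q^Ng^{\Phi_b(f)}u$ with $f\in F''$, where $u$ ranges over the set chosen for $f$. So
the rows and columns of $M(\cF_N)$ can be indexed independently of $N$, and
$$M(\cF_N)=M_0+q^NM_1$$
for fixed $v\times n$ integer matrices $M_0$ and $M_1$.

For each $j\in\nhat n$ pick two members $g^{\Phi_b(f)}u$ and $g^{\Phi_b(f)}u'$ of $T_j$ which come from the same point $f$ of $F'$. Pick two rows of
$M(\cF_N)$ which have these entries in column $j$ and agree in all other columns, making the same choices for every $N$. The difference of the two rows is
$g^{\Phi_b(f)}(u-u')$ times the $j$th unit vector, and this factor is nonzero and independent of $N$. Hence there is a rational $n\times v$ matrix $H$, independent of
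$N$, such that $HM(\cF_N)$ is the $n\times n$ identity matrix. If $I$ is the $v\times v$ identity matrix, it follows that the kernel of
$$M(\cF_N)H-I=(M_0H-I)+q^NM_1H$$
is the column space of $M(\cF_N)$. Multiplying $M_0H-I$ and $M_1H$ by a common denominator of the entries of $H$ gives the required $A$ and $B$.
\end{proof}

Theorem \ref{main} remains true, with the same matrices, if in place of $\ben$ we colour the nonzero integers, rationals, reals or complex numbers. It is enough to
extend the colouring $\varphi$ from the proof of Theorem \ref{thmmerge} to $\bec\setminus\{0\}$. Fix a linearly ordered basis of $\bec$ over $\beq$ which contains $1$, and give each nonzero
number the colour of its leading coefficient. Given a nonzero complex solution $\vec x$, consider the greatest basis element which appears in any of its entries. The
coefficients of this element form a nonzero rational solution, which has two nonzero entries of different colours. These are the leading coefficients of two entries of $\vec x$.

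\section{Some corollaries}

We start with the consequences for the degree of regularity and for Rado numbers.

\begin{corollary}\label{corund} For every $r\geq2$ there exists $v\in\ben$ with the following properties.
\begin{itemize}
\item[(1)] No algorithm decides whether a $v\times v$ integer matrix is $r$-regular. In fact the set of such $r$-regular matrices is a complete computably enumerable set.
\item[(2)] No algorithm finds the degree of regularity of every $v\times v$ integer matrix which is $1$-regular but not KPR.
\item[(3)] There is no computable function $f:\ben\to\ben$ such that $R_r(A)\leq f(a)$ whenever $A$ is an $r$-regular $v\times v$ integer matrix whose entries have absolute value at most $a$.
\end{itemize}
\end{corollary}

\begin{proof} The set of $r$-regular matrices is computably enumerable, since one can search for $R_r(A)$. Now (1) and (2) follow from Theorem \ref{main}, with $K$ a complete
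computably enumerable set. Given a function as in (3), we could decide $r$-regularity by inspecting all $r$-colourings of $\nhat{f(a)}$, contrary to (1).
\end{proof}

By contrast, Theorem \ref{Rado} gives a computable bound as in (3) for KPR matrices, and for single equations when $r=2$.

\begin{corollary}\label{corzfc} Let $r\geq2$. If ZFC is consistent, then there is an integer matrix which is not $r$-regular, but for which this cannot be proved in ZFC.
\end{corollary}

\begin{proof} If a matrix is $r$-regular then a finite calculation shows this, so ZFC proves it and, being consistent, does not refute it. If the corollary were false, we could
therefore decide whether a matrix is $r$-regular by searching for a proof or a refutation.
\end{proof}

When a matrix is not KPR, one of Rado's explicit colourings by digits always shows this. With a fixed number of colours there may be no explicit witness of any kind.

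\begin{corollary}\label{corcomp} Let $r\geq2$. There is an integer matrix $A$ which is not $r$-regular, but is such that every computable $r$-colouring of $\ben$ has a
monochromatic solution of $A\vec x=\vec 0$.
\end{corollary}

\begin{proof} Myers \cite{M} proved that there is a finite set $\cB_0$ of blocks, with $k=2$, for which there is a tiling but no computable tiling. We pass to $k=3$, writing points of
$\bez^3$ as $(l,i,j)$. Let $\cB$ consist of the blocks of $\cB_0$, placed in the plane $l=0$, together with all non-constant blocks with domain $\{(0,0,0),(1,0,0)\}$. There is a tiling for
$\cB$. So, with $b$ large, the matrix $A=A(\Phi_b\cF(\cB))$ is not $r$-regular. We may take it to have integer entries.

Suppose that $\varphi$ is a computable $r$-colouring of $\ben$ with no monochromatic solution. Let $\Omega=\{w\in\bez^d:\Phi_b(w)\in\omega^d\}$, and note that
$\Omega+\omega^d\subseteq\Omega$. By Lemma \ref{lemeasy}(1), the computable colouring $\psi=\widehat\varphi\circ\Phi_b$ of $\Omega$ satisfies the hypothesis of Lemma \ref{lemcode}(2).
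Let $\sigma:X\to\Sigma$ be the computable function which that lemma provides.

All the entries of the matrix of $\Phi_b$ are positive. So for each $(i,j)\in\bez^2$ the set of $l$ with $(l,i,j)\in X$ is a nonempty final segment of $\bez$, and we can compute a member of it. On this
segment $\sigma(l,i,j)$ is constant, by the choice of $\cB$. Call its value $\sigma'(i,j)$. If a block of $\cB_0$ occurred in $\sigma'$ at $(i,j)$, then the corresponding block of $\cB$ would occur in
$\sigma$ at a point $(l,i,j)$ of $X$. Hence $\sigma'$ is a computable tiling for $\cB_0$, which is a contradiction.
\end{proof}

Finally we return to the notions of \cite{HL} and \cite{DHLS}. Each of the three properties below is decidable if it is required for all finite colourings: the first by \cite{HL}, and the other two
by \cite{DHLS}.

\begin{corollary}\label{corimage} Let $r\geq2$. Each of the following properties of rational matrices is undecidable. Here all monochromatic vectors have their entries in $\ben$.
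\begin{itemize}
\item[(1)] ($C$ is image partition regular for $r$ colours.) For every $r$-colouring of $\ben$ there is a vector $\vec x$ of positive integers such that $C\vec x$ is monochromatic.
\item[(2)] ($C$ is doubly image partition regular for $r$ colours.) For every $r$-colouring of $\ben$ there is a monochromatic $\vec x$ such that $C\vec x$ is monochromatic.
\item[(3)] ($(C,D)$ is doubly kernel partition regular for $r$ colours.) For every $r$-colouring of $\ben$ there are a monochromatic $\vec x$ and a monochromatic $\vec y$ such that
$C\vec x+D\vec y=\vec 0$.
\end{itemize}
\end{corollary}

\begin{proof} Let $A$ be one of the matrices given by Theorem \ref{main} for an undecidable set $K$, and let $n\geq1$ be the dimension of its kernel. By Gaussian elimination we can compute a
$v\times n$ rational matrix $C$ whose column space is this kernel and whose rows include those of the $n\times n$ identity matrix. Every entry of $\vec x$ is then an entry of $C\vec x$, so $\vec x$ is
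monochromatic whenever $C\vec x$ is. Therefore each of (1), (2), and (3) with $D=-I$, is equivalent to the $r$-regularity of $A$.
\end{proof}

The matrices of Theorem \ref{main}, although of fixed size, have a great many rows. We do not know whether $r$-regularity of a single equation is decidable for $r\geq3$. Nor do we know whether the degree of
regularity of a matrix can be computed to within a constant factor.

\end{document}
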